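\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fro}{\mathrm{fro}}
\newcommand{\op}{\mathrm{op}}

\title{A Short Proof of Near-Optimal Estimation in High-dimensional Index Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang, Balasubramanian and Liu showed that a truncated second-order Stein estimator recovers the subspace of a sparse multiple index model at the rate $s^*\sqrt{\log d/n}$, even when the response and the score are heavy-tailed. We give an elementary proof of about one page, with the same estimator, tuning, probability and constants. One pointwise inequality, which holds because clipping is a contraction, replaces the bias estimates, the variance estimate and Bernstein's inequality. The semidefinite program and its rounding are controlled through a single scalar, without subspace perturbation theory. The original proof uses a moment of the derivative of the score that its statement omits. We state this condition and show that, if it is dropped, no estimator satisfies the bound.
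\end{abstract}

\section{Introduction}

In a multiple index model (MIM), a response $Y$ depends on a covariate $X\in\RR^d$ through a few linear forms:
\begin{equation}\label{eq:model}
Y=f\bigl(\la\beta_1^*,X\ra,\dots,\la\beta_k^*,X\ra\bigr)+\epsilon .
\end{equation}
The link $f$ is unknown, and the noise $\epsilon$ is centered and independent of $X$. The case $k=1$ is the single index model (SIM). The task is to recover the span of the $\beta_\ell^*$ from $n$ independent observations, where $d$ may be much larger than $n$.

\citet{YBL}, henceforth YBL, treat covariates whose density is known but need not be Gaussian or elliptical. They clip the response and the score, average their product, and pass the average to a convex program. Their main theorem, entitled \emph{Signal Recovery for Sparse MIM}, bounds the error of this procedure under sixth moment conditions. It is Theorem~\ref{thm:main} below, and our purpose is to simplify its proof.

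\subsection{Motivation}

The existing proof has a probabilistic half and a geometric half. The first splits the error of the clipped average into a fluctuation and two bias terms. Each bias term is bounded by the Cauchy--Schwarz, H\"older and Markov inequalities, and the fluctuation by a variance estimate and Bernstein's inequality. The second half quotes a curvature lemma for the feasible set, and then a perturbation bound to pass from the optimizer to its eigenvectors.

The splitting is unnecessary. Write $\bar a$ for $a$ clipped to $[-1,1]$. Then $|\bar a+\bar b|\le|a+b|$, and squaring leads in a few lines to
\begin{equation}\label{eq:intro}
e^{\bar a\bar b}\le 1+ab+\tfrac12\bigl(a^6+|b|^3\bigr)\qquad(a,b\in\RR).
\end{equation}
The clipped product is on the left and the \emph{unclipped} product is on the right, next to exactly the powers whose expectations are assumed bounded. Markov's inequality therefore gives concentration directly around the target.

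For the geometric half, let $P$ be the true projector and $W$ the optimizer. We follow the number $\delta=k-\la P,W\ra$. Optimality makes $\delta$ small, and the squared error of the leading eigenvectors of $W$ is at most $4\delta$.

\subsection{Related Work}

The theorem also appears in the conference paper of \citet{YBWL}, and \citet{NK} extend the method to volatility models. Clipping the factors of a product separately goes back to \citet{FWZ}. The analyses of such products that we know of, including the later one of \citet{CNW}, estimate the bias separately from the fluctuation.

The idea of bounding the exponential of a transformed observation by a polynomial in the raw observation is due to \citet{Catoni}. \citet{Minsker} extends it to matrices, and \citet{Ke} apply it to clipping. Those bounds transform a single variable. They do not cover $\bar a\bar b$, which is not a function of $ab$, and \eqref{eq:intro} fills this gap. We have not seen \eqref{eq:intro} elsewhere.

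The semidefinite program is that of \citet{VCLR}; see also \citet{LV}. Our bound on $\delta$ is their basic inequality, with the curvature lemma reduced to one line because the target is positive semidefinite of rank $k$. Bounding the trailing eigenvalues of $W$ by a trace deficit is a familiar use of Ky Fan's principle; see, for example, \citet{Garber}. Here it takes the place of the perturbation bound.

\subsection{Contributions}

\begin{itemize}
\item We prove the main theorem of YBL in \S\ref{app:main} and Appendix~\ref{app:aux}. Beyond Stein's identity, which identifies the target, the proof uses only Young's, Markov's and the Cauchy--Schwarz inequalities and basic linear algebra. It yields the printed constants $10$ and $4\sqrt2$, which the original argument does not quite reach (Remark~\ref{rem:const}).
\item We make explicit a moment condition that YBL use without stating, and show that it cannot be deleted (Proposition~\ref{prop:nec}).
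\item The same lemmas give their theorems on the sparse SIM and on heavy-tailed sparse PCA. For completeness we also derive their low-rank theorems. That derivation combines known arguments, and we claim nothing new for it.
\end{itemize}

\subsection{Notations}

For matrices, $\la A,B\ra=\tr(A^\top B)$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise, while $\|\cdot\|_\fro$, $\|\cdot\|_\op$ and $\|\cdot\|_\star$ are the Frobenius, operator and nuclear norms. The group of $k\times k$ orthogonal matrices is $\mathbb O_k$. Clipping at level $t>0$ is $[x]_t=\max\{-t,\min\{x,t\}\}$, applied entrywise to arrays, and $\bar x=[x]_1$. Throughout, $d\ge2$.

\section{Index Models}

The entries of $X$ are i.i.d.\ with a known density $p_0$, and $p$ is their joint density. Put $s_0=-p_0'/p_0$. The scores $S=-\nabla p/p$ and $T=\nabla^2p/p$ have entries
\begin{equation}\label{eq:scores}
S_j(x)=s_0(x_j),\qquad T_{jl}(x)=s_0(x_j)s_0(x_l)-\mathbf 1\{j=l\}\,s_0'(x_j).
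\end{equation}
Stein's identities \citep{SDHR,JSA} are the integration by parts formulas
\[
\E[g(X)S(X)]=\E[\nabla g(X)],\qquad \E[g(X)T(X)]=\E[\nabla^2g(X)].
\]
They hold, for instance, when $p$ and $g$ are $C^2$ on $\RR^d$ and $g$, $gS$, $gT$, $\nabla g$, $\nabla^2g$ are integrable under $p$. As in YBL, each model is understood to satisfy the identity of its order.

\subsection{First-order Link Functions}

\begin{definition}[First-order SIM]\label{def:sim}
Model \eqref{eq:model} holds with $k=1$. The parameter $\beta^*$ has unit Euclidean norm, and is either a vector with $s^*$ nonzero entries or a $d_1\times d_2$ matrix of rank at most $r^*$. The covariate has the same shape as $\beta^*$, and $\mu=\E f'(\la X,\beta^*\ra)\neq0$.
\end{definition}

The first identity gives $\E S(X)=0$ and $\E[YS(X)]=\mu\beta^*$.

\subsection{Second-order Link Functions}

\begin{definition}[Sparse MIM]\label{def:mim}
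Model \eqref{eq:model} holds, and $B^*=(\beta_1^*,\dots,\beta_k^*)$ has orthonormal columns and $s^*$ nonzero rows. The matrix $D_0=\E\nabla^2f(B^{*\top}X)$ has smallest eigenvalue $\rho_0>0$.
\end{definition}

The second identity and the chain rule give
\begin{equation}\label{eq:target}
\Sigma^*:=\E[Y\,T(X)]=B^*D_0B^{*\top}.
\end{equation}

\section{Theoretical Results for Index Models with First-order Links}

Given an estimate $z$ of $\mu\beta^*$, YBL take $\hat\beta$ to minimize $\la\beta,\beta\ra-2\la z,\beta\ra+\lambda R(\beta)$. For vectors,
\[
R=\|\cdot\|_1,\qquad z=\frac1n\sum_{i=1}^n[Y_i]_\tau\,[S(X_i)]_\tau .
\]
For matrices, $R=\|\cdot\|_\star$. Let $\phi$ be nondecreasing with $e^{\pm\phi(x)}\le1\pm x+x^2/2$, and let $H_i$ be the symmetric matrix of size $m=d_1+d_2$ with zero diagonal blocks and upper right block $Y_iS(X_i)$. Then $z$ is the upper right block of $(n\kappa)^{-1}\sum_i\phi(\kappa H_i)$, where $\phi$ acts on eigenvalues.

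\begin{theorem}[First-order SIM]\label{thm:first}
In Definition~\ref{def:sim}, suppose that $\E Y^4\le M$ and $\E s_0(U)^4\le M$ for $U\sim p_0$. Let $C\ge33$.
\begin{itemize}
\item[(a)] For vectors, take $\tau=2(Mn/\log d)^{1/4}$ and $\lambda=C\sqrt{M\log d/n}$. With probability at least $1-d^{-2}$,
\[
\|\hat\beta-\mu\beta^*\|_2\le\sqrt{s^*}\,\lambda,\qquad \|\hat\beta-\mu\beta^*\|_1\le s^*\lambda .
\]
\item[(b)] For matrices, take $\kappa=2\sqrt{\log m/(nmM)}$ and $\lambda=C\sqrt{Mm\log m/n}$. With probability at least $1-m^{-2}$,
\[
\|\hat\beta-\mu\beta^*\|_\fro\le\sqrt{2r^*}\,\lambda,\qquad \|\hat\beta-\mu\beta^*\|_\star\le2r^*\lambda .
\]
\end{itemize}
\end{theorem}

We have corrected two misprints in the tuning. YBL's statement inverts $n/\log d$ in $\tau$, although their proof uses the value above, and they place $n$ in the numerator of $\kappa$. Their tensor result is part (b) for the $d^2\times d^2$ unfolding, whose rank is at most the CP-rank, with $\log(2d^2)$ in place of $2\log d$ in the tuning.

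\section{Theoretical Results for Index Models with Second-order Links}

\begin{assumption}[Moments]\label{ass}
For $U\sim p_0$, each of $\E Y^6$, $\E s_0(U)^6$ and $\E|s_0'(U)|^3$ is at most $M$.
\end{assumption}

YBL list only the first two bounds. They use the third, with $s_0'$ written as $s_1$, to bound $\E|T_{jj}(X)|^3$ by $8M$ in the proof of their truncation lemma. We use it in the same way and nowhere else.

\subsection{Subspace-Sparse MIM}

Put $\tilde\Sigma=n^{-1}\sum_{i=1}^n[Y_i]_\tau\,[T(X_i)]_{\tau^2}$, and let $\hat W$ be any solution of
\begin{equation}\label{eq:sdp}
\text{maximize}\ \ \la W,\tilde\Sigma\ra-\lambda\|W\|_1\quad\text{subject to}\quad 0\preceq W\preceq I,\ \ \tr W=k .
\end{equation}
The columns of the estimator $\hat B$ are orthonormal eigenvectors of $\hat W$ for its $k$ largest eigenvalues, with ties broken arbitrarily.

\begin{theorem}[Main theorem of YBL]\label{thm:main}
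In Definition~\ref{def:mim}, let Assumption~\ref{ass} hold. Take $\tau=(1.5Mn/\log d)^{1/6}$ and $\lambda=10\sqrt{M\log d/n}$. With probability at least $1-d^{-2}$,
\begin{equation}\label{eq:main}
\min_{O\in\mathbb O_k}\|\hat B-B^*O\|_\fro\le\frac{4\sqrt2\,s^*\lambda}{\rho_0}.
\end{equation}
\end{theorem}

The same bound follows in the operator norm. The case $k=1$ is YBL's theorem on the second-order SIM, where the factor $1/\rho_0$ appears in their proof but is missing from their statement.

\begin{remark}[Constants]\label{rem:const}
At this $\tau$, YBL's truncation lemma evaluates to $(4\sqrt6+2\sqrt5)\sqrt{M\log d/n}$, which exceeds $\lambda$. Their rounding step bounds the left side of \eqref{eq:main} by $\sqrt2\,\|\hat W-B^*B^{*\top}\|_\fro$, an inequality that fails for the feasible matrix $\operatorname{diag}(0.4,0.6)$ and $B^*=e_1$. Both slips affect only constants, and the proof below avoids them.
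\end{remark}

\subsection{The Third Moment Condition and Relation to Sparse PCA}

The condition on $s_0'$ is not a cost of our method.

\begin{proposition}\label{prop:nec}
If the bound on $\E|s_0'(U)|^3$ is deleted from Assumption~\ref{ass}, then no estimator satisfies the conclusion of Theorem~\ref{thm:main} for all models, even when $k=s^*=1$.
\end{proposition}

We also recover YBL's result on heavy-tailed sparse PCA. Here $X$ is any centered random vector with covariance $\Sigma$.

\begin{corollary}[Sparse PCA]\label{cor:pca}
Suppose that $\E X_j^4\le M$ for all $j$, that $\rho_0=\lambda_k(\Sigma)-\lambda_{k+1}(\Sigma)>0$, and that the matrix $B^*$ of the $k$ leading eigenvectors of $\Sigma$ has $s^*$ nonzero rows. In \eqref{eq:sdp} use $\tilde\Sigma=n^{-1}\sum_i[X_i]_\tau[X_i]_\tau^\top$, with $\tau=2(Mn/\log d)^{1/4}$ and $\lambda=21\sqrt{M\log d/n}$. Then \eqref{eq:main} holds with probability at least $1-d^{-2}$.
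\end{corollary}

\section{Conclusion}

The guarantee for the truncated Stein estimator rests on two facts: clipping is a contraction, and rounding at most doubles the trace deficit. Neither is specific to index models, so both can be used for other estimators built from separately clipped factors or from the program \eqref{eq:sdp}. The rate is unchanged, and we do not address YBL's question of whether $s^*$ can be improved to $\sqrt{s^*}$ by a refined estimator.

\appendix

\section{Proofs of the Main Results}

We begin with the main theorem. Its two lemmas are proved in Appendix~\ref{app:aux}, and nothing in \S\ref{app:first}--\S\ref{app:pca} is needed for it.

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{lemma}[Clipped products]\label{lem:clip}
Let $(q,r)$ be $(6,3)$ or $(4,4)$. Let $(a_i,b_i)$, $i\le n$, be independent copies of a random pair $(a,b)$ with $\E|a|^q+\E|b|^r\le2v$. For every $t>0$,
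\[
\PP\Bigl(\Bigl|\sum_{i=1}^n\bar a_i\bar b_i-n\,\E[ab]\Bigr|>nv+t\Bigr)\le2e^{-t}.
\]
\end{lemma}

\begin{lemma}[Subspace error]\label{lem:sdp}
If $\|\tilde\Sigma-\Sigma^*\|_\infty\le\lambda$, then \eqref{eq:main} holds.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:scores}, $\E|T_{jl}(X)|^3\le M$ for $j\ne l$, and
\[
\E|T_{jj}(X)|^3\le4\,\E s_0(U)^6+4\,\E|s_0'(U)|^3\le8M .
\]
Apply Lemma~\ref{lem:clip} with $(q,r)=(6,3)$, $a=Y/\tau$, $b=T_{jl}(X)/\tau^2$ and $t=5\log d$. We may take $nv=9Mn/(2\tau^6)=3\log d$. Thus, outside an event of probability $2d^{-5}$,
\[
|\tilde\Sigma_{jl}-\Sigma^*_{jl}|\le\frac{\tau^3}{n}\cdot8\log d=\sqrt{96\,M\log d/n}\le\lambda .
\]
The $d^2$ exceptional events have total probability at most $2d^{-3}\le d^{-2}$. Lemma~\ref{lem:sdp} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:first}}\label{app:first}

\begin{proof}
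(a) Apply Lemma~\ref{lem:clip} with $(q,r)=(4,4)$, $a=Y/\tau$, $b=S_j(X)/\tau$, $nv=(\log d)/16$ and $t=4\log d$. Outside an event of probability $2d^{-3}\le d^{-2}$,
\[
\|z-\mu\beta^*\|_\infty\le\tfrac{65}{4}\sqrt{M\log d/n}\le\lambda/2 .
\]
The minimizer $\hat\beta$ is $z$ soft-thresholded at $\lambda/2$. It therefore vanishes off the support of $\beta^*$, and on the support each coordinate is within $\lambda$ of that of $\mu\beta^*$.

(b) The concentration argument is that of \citet{Minsker}, and the thresholding argument follows \citet{KLT}. The entries of $S(X)$ are independent and centered, so a linear combination of them with a unit coefficient vector has fourth moment at most $3M$. Cauchy--Schwarz, applied to each column and each row of $S(X)$, gives $\E H_i^2\preceq2MmI$. Since $\log x\le x-1$,
\[
\log\E e^{\pm\phi(\kappa H_i)}\preceq\E e^{\pm\phi(\kappa H_i)}-I\preceq\pm\kappa\,\E H_i+\kappa^2MmI .
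\]
For independent symmetric matrices, $\E\tr\exp(\sum_iA_i)\le\tr\exp(\sum_i\log\E e^{A_i})$ \citep[Lemma~3.4]{Tropp}. Hence $\Delta=\sum_i(\phi(\kappa H_i)-\kappa\E H_i)$ satisfies $\E\tr e^{\pm\Delta}\le me^{n\kappa^2Mm}=m^5$. As $n\kappa\lambda/2=C\log m$, Markov's inequality gives
\[
\|z-\mu\beta^*\|_\op\le\|\Delta\|_\op/(n\kappa)\le\lambda/2
\]
outside an event of probability $2m^{5-C}\le m^{-2}$. By Weyl's inequality, $z$ then has at most $r^*$ singular values above $\lambda/2$. The minimizer $\hat\beta$ soft-thresholds the singular values of $z$ at $\lambda/2$ \citep[Theorem~2.1]{CCS}. So $\hat\beta-\mu\beta^*$ has rank at most $2r^*$ and operator norm at most $\lambda$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:nec}}

\begin{proof}
Let $\gamma$ be the standard normal density, $\epsilon\sim N(0,1)$ and $0<\eta\le1/2$. Take
\[
p_0(x)=c^{-1}\gamma(x)\bigl(1+\eta\cos(x/\eta)\bigr),\qquad f(u)=-\eta\cos(u/\eta),\qquad \beta^*\in\{e_1,e_2\},
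\]
where $c=1+\eta e^{-1/(2\eta^2)}\in[1,3/2]$. Stein's identities hold. Also $p_0\le\frac32\gamma$, $|s_0(x)|\le|x|+2$ and $|f|\le\frac12$, so $\E Y^6$ and $\E s_0(U)^6$ are bounded by a constant $M$ independent of $\eta$. Moreover,
\[
\rho_0=c^{-1}\Bigl(\eta^{-1}e^{-1/(2\eta^2)}+\tfrac12\bigl(1+e^{-2/\eta^2}\bigr)\Bigr)\ge\tfrac13 .
\]
Fix $n$ and $d$ with $12\sqrt2\,\lambda<1/\sqrt2$; this is compatible with $n<d$. The sets $\{\pm e_1\}$ and $\{\pm e_2\}$ are at distance $\sqrt2$, so the events \eqref{eq:main} for the two parameters are disjoint. If each had probability at least $3/4$ under its own model, the two laws of the sample would be at total variation distance at least $1/2$. But their Kullback--Leibler divergence is at most $n(2\eta)^2/2$. By Pinsker's inequality the distance is at most $\eta\sqrt n$, a contradiction for small $\eta$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:pca}}\label{app:pca}

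\begin{proof}
Apply Lemma~\ref{lem:clip} with $(q,r)=(4,4)$, $a=X_j/\tau$, $b=X_l/\tau$, $nv=(\log d)/16$ and $t=5\log d$. With probability at least $1-d^{-2}$, we get $\|\tilde\Sigma-\Sigma\|_\infty\le\frac{81}{4}\sqrt{M\log d/n}\le\lambda$.

The proof of Lemma~\ref{lem:sdp} uses the form \eqref{eq:target} only to obtain \eqref{eq:curv}. In the notation of that proof, put $A=\Sigma-\lambda_{k+1}(\Sigma)I$. Then $AP\succeq\rho_0P$, $A(I-P)\preceq0$ and $\tr(P-W)=0$, so
\[
\la\Sigma,P-W\ra=\la AP,I-W\ra-\la A(I-P),W\ra\ge\rho_0\delta .
\]
Thus \eqref{eq:curv} holds for $\Sigma$, and the rest of that proof applies.
\end{proof}

\section{Proof of Auxiliary Results}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:clip}}

\begin{proof}
Clipping is odd and $1$-Lipschitz, so $(\bar a+\bar b)^2\le(a+b)^2$. Expand, and use $a^2-\bar a^2=(a^2-1)_+\le|a|^q-|\bar a|^q$ and its analogue for $b$:
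\[
\bar a\bar b\le ab+\tfrac12\bigl(|a|^q-|\bar a|^q\bigr)+\tfrac12\bigl(|b|^r-|\bar b|^r\bigr).
\]
Next, $e^u-1-u\le(e-2)u^2\le\frac34u^2$ for $|u|\le1$. Young's inequality with $2/q+2/r=1$, where both weights are at most $2/3$, gives
\[
e^{\bar a\bar b}-1-\bar a\bar b\le\tfrac34\,\bar a^2\bar b^2\le\tfrac12\bigl(|\bar a|^q+|\bar b|^r\bigr).
\]
Adding the two displays yields
\[
e^{\bar a\bar b}\le1+ab+\tfrac12\bigl(|a|^q+|b|^r\bigr).
\]
Hence $\E e^{\bar a\bar b}\le e^{\E[ab]+v}$. By independence, $\exp\bigl(\sum_i\bar a_i\bar b_i-n\E[ab]-nv\bigr)$ has mean at most $1$, so it exceeds $e^t$ with probability at most $e^{-t}$. Replacing $a$ by $-a$ gives the other tail.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sdp}}

\begin{proof}
Write $W=\hat W$, $P=B^*B^{*\top}$ and $\delta=\la P,I-W\ra=k-\la P,W\ra\ge0$.

\emph{The deficit $\delta$ is small.} Since $\Sigma^*P=\Sigma^*\succeq\rho_0P$ and $I-W\succeq0$,
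\begin{equation}\label{eq:curv}
\rho_0\delta\le\la\Sigma^*,P-W\ra .
\end{equation}
The matrix $P$ is feasible in \eqref{eq:sdp}, so $\la\tilde\Sigma,P-W\ra\le\lambda(\|P\|_1-\|W\|_1)$. Therefore
\[
\rho_0\delta\le\lambda\sum_{j,l}\bigl(|P_{jl}-W_{jl}|+|P_{jl}|-|W_{jl}|\bigr)\le2\lambda s^*\|P-W\|_\fro\le2\lambda s^*\sqrt{2\delta}.
\]
For the second inequality, each summand is at most $2|P_{jl}-W_{jl}|$ and vanishes unless $P_{jl}\ne0$, which happens for at most $(s^*)^2$ pairs; now use Cauchy--Schwarz. For the third, $\|P-W\|_\fro^2=k-2\la P,W\ra+\tr W^2\le2\delta$. Thus $\sqrt\delta\le2\sqrt2\,s^*\lambda/\rho_0$.

\emph{Rounding at most doubles the deficit.} Let $w_1\ge\dots\ge w_d$ be the eigenvalues of $W$, with orthonormal eigenvectors $v_i$ such that $\hat B=(v_1,\dots,v_k)$. Put $x_i=\|B^{*\top}v_i\|_2^2$. Both $(w_i)$ and $(x_i)$ lie in $[0,1]$ and sum to $k$, and $\sum_iw_ix_i=k-\delta$. Because $(w_i)$ is nonincreasing, $\sum_iw_ix_i\le\sum_{i\le k}w_i$, that is, $\sum_{i>k}w_i\le\delta$. Hence
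\[
\|B^{*\top}\hat B\|_\fro^2=\sum_{i\le k}x_i\ge\sum_iw_ix_i-\sum_{i>k}w_i\ge k-2\delta .
\]
Take a singular value decomposition $B^{*\top}\hat B=O_1\operatorname{diag}(\sigma)O_2^\top$ and set $O=O_1O_2^\top$. Every $\sigma_i$ lies in $[0,1]$, so
\[
\|\hat B-B^*O\|_\fro^2=2\sum_{i\le k}(1-\sigma_i)\le2\sum_{i\le k}(1-\sigma_i^2)\le4\delta\le\bigl(4\sqrt2\,s^*\lambda/\rho_0\bigr)^2.\qedhere
\]
\end{proof}

\end{document}
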